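\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\DeclareMathOperator{\mre}{Re}

\begin{document}
\title[Sharp norm estimates by telescoping]{Sharp norm estimates for composition operators by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig expressed the largest norm of a composition operator on the Hardy space of Dirichlet series, given the value of its symbol at $+\infty$, through the norm of a Hilbert-type form $B_\alpha$. He also proved that
$\max(2/\alpha,\zeta(1+2\alpha))\leq\|B_\alpha\|\leq\max(2/\alpha,\zeta(1+\alpha))$.
We give short proofs of both theorems, based on one identity for $B_\alpha$ and two telescoping sums. Neither Poisson integrals nor Euler--Maclaurin summation are needed. The argument also recovers the later result that $\|B_\alpha\|=2/\alpha$ for $\alpha\leq 3/2$, and shows that $\|B_\alpha\|-1$ has order $4^{-\alpha}$ as $\alpha\to\infty$.
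\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
For a parameter $\alpha>0$, consider the bilinear form
\[B_\alpha(a,b) := \sum_{m=1}^\infty \sum_{n=1}^\infty a_m b_n \frac{(mn)^{\alpha-1/2}}{[\max(m,n)]^{2\alpha}}.\]
Its matrix is symmetric with positive entries, so its norm on $\ell^2\times\ell^2$ is
\begin{equation} \label{eq:norm}
\|B_\alpha\| = \sup\left\{B_\alpha(a,\overline{a})\,:\, a \text{ finitely supported},\ \|a\|_{\ell^2}=1\right\}.
\end{equation}
This note gives simpler proofs of the two theorems of Brevig \cite{Brevig17} which estimate this norm and connect it with composition operators. We obtain the first of them in a stronger form. Write $\zeta$ for the Riemann zeta function and set
\[M_\alpha := \begin{cases}
2/\alpha, & 0<\alpha\leq 3/2, \\
1+\frac{8}{3}\,4^{-\alpha}, & 3/2\leq\alpha<\infty.
\end{cases}\]

\begin{thm} \label{thm:Balpha}
Every $\alpha>0$ satisfies
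\[\max\left(\frac{2}{\alpha}\,,\,\zeta(1+2\alpha)\right) \leq \|B_\alpha\| \leq M_\alpha \leq \max\left(\frac{2}{\alpha}\,,\,\zeta(1+\alpha)\right).\]
Consequently $\|B_\alpha\|=2/\alpha$ for $0<\alpha\leq 3/2$.
\end{thm}

Without the term $M_\alpha$, these inequalities are \cite[Thm.~1]{Brevig17}. They determine $\|B_\alpha\|$ for $\alpha$ up to the root $\alpha_0=1.48\ldots$ of $\alpha\zeta(1+\alpha)=2$. The original proof of the upper bound applies the Schur test and estimates the row sums separately in four ranges of $\alpha$. It uses four Euler--Maclaurin estimates and a calculus lemma, stated without proof, which compares two numerically computed roots. Brevig later found a shorter argument for the equality $\|B_\alpha\|=2/\alpha$, valid for $\alpha\leq3/2$ \cite{Brevig23}. That argument needs an integral representation of $B_\alpha$ and two Euler--Maclaurin estimates, one of fifth order, and it does not treat the bound $\zeta(1+\alpha)$ for larger $\alpha$.

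We avoid the row sums by working with the tails
\[R_n := \sum_{k\geq n} a_k k^{-1/2-\alpha}\]
of a finitely supported sequence $a$. The kernel of $B_\alpha$ can be written as $[\min(m,n)]^{2\alpha}(mn)^{-1/2-\alpha}$. Grouping the terms by their smaller index, we get
\begin{equation} \label{eq:tails}
B_\alpha(a,\overline{a}) = \sum_{n\geq1} n^{2\alpha}\left(|R_n|^2-|R_{n+1}|^2\right).
\end{equation}
This is a form of the factorization by which Brevig, Perfekt and Pushnitski \cite[Sec.~2]{BPP} identify the inverse of the matrix of $B_\alpha$ as a Jacobi matrix. We will bound the $n$th term of \eqref{eq:tails} by $M_\alpha|a_n|^2$ plus a term that telescopes. This device is classical for Hardy's inequality (see \cite[Thm.~326]{HLP} and \cite{Redheffer}), and Bouthat and Mashreghi \cite{BM} use an auxiliary sequence in a closely related way for matrices whose entries depend only on $\max(m,n)$. What we add is the explicit sequence \eqref{eq:yn}, which serves for every $\alpha$. Checking it takes one rational identity and one derivative.

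We turn to composition operators. Let $\mathbb{C}_\theta$ be the half-plane $\mre(s)>\theta$, and let $\mathscr{H}^2$ be the Hilbert space of Dirichlet series $f(s)=\sum_{n\geq1}a_n n^{-s}$ with $\|f\|:=\|a\|_{\ell^2}<\infty$. Evaluation at any point of $\mathbb{C}_{1/2}$ is continuous on $\mathscr{H}^2$, and $f(+\infty)=a_1$. Gordon and Hedenmalm \cite{GH99} found the symbols for which $\mathscr{C}_\varphi f:=f\circ\varphi$ is a bounded operator on $\mathscr{H}^2$ (see also \cite{QS15}). We only need those for which $\varphi(+\infty)$ is finite.

\begin{defn}
The class $\mathscr{G}_0$ is the set of Dirichlet series $\varphi(s)=\sum_{n\geq1}c_n n^{-s}$ that converge uniformly in each $\mathbb{C}_\varepsilon$ with $\varepsilon>0$ and map $\mathbb{C}_0$ into $\mathbb{C}_{1/2}$.
\end{defn}

The main result of \cite{Brevig17} reads as follows.

\begin{thm} \label{thm:comp}
If $w\in\mathbb{C}_{1/2}$ and $\alpha=\mre(w)-1/2$, then
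\[\max_{\substack{\varphi\in\mathscr{G}_0 \\ \varphi(+\infty)=w}} \|\mathscr{C}_\varphi\| = \sqrt{\|B_\alpha\|}.\]
\end{thm}

The proof in \cite{Brevig17}, which builds on \cite{GH99}, writes the norm of $\mathscr{H}^2$ as a limit of Poisson integrals, moves to the unit disc by two conformal maps and applies Littlewood's subordination theorem. The form $B_\alpha$ then arises from the Fourier transform of the Poisson kernel. We borrow instead the idea behind Littlewood's proof of his theorem (see \cite{Littlewood} and \cite[Ch.~1]{Shapiro}): remove the constant term, factor out a contractive multiplier, and repeat. Applied directly to $f\circ\varphi$, this procedure produces the terms of \eqref{eq:tails} one at a time.

Together, the two theorems give the sharp estimate of \cite[Cor.~3]{Brevig17}, in the larger range provided by \cite{Brevig23}.

\begin{cor}
Let $w$ satisfy $1/2<\mre(w)\leq 2$. Every $\varphi\in\mathscr{G}_0$ with $\varphi(+\infty)=w$ obeys
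\[\|\mathscr{C}_\varphi\|\leq\sqrt{\frac{2}{\mre(w)-1/2}},\]
and equality holds for at least one such $\varphi$.
\end{cor}

We prove Theorem~\ref{thm:comp} in Section~\ref{sec:comp} and Theorem~\ref{thm:Balpha} in Section~\ref{sec:form}. Neither proof assumes any result from the works cited above. In Section~\ref{sec:remarks} we explain the choice \eqref{eq:yn} and return to two questions from \cite{Brevig17}.

\section{Proof of Theorem~\ref{thm:comp}} \label{sec:comp}
We need a special case of the easy half of the multiplier theorem of Hedenmalm, Lindqvist and Seip \cite{HLS}. The standard proof is included for completeness.

\begin{lem} \label{lem:mult}
Let $\varphi\in\mathscr{G}_0$, let $0<x\leq1$ and set $u:=x^{\varphi-1/2}$. If $g\in\mathscr{H}^2$, then $ug\in\mathscr{H}^2$ and $\|ug\|\leq\|g\|$.
\end{lem}

\begin{proof}
For a Dirichlet polynomial $g$, termwise integration gives
\[\|g\|^2=\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^T|g(it)|^2\,dt.\]
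Hence $\|pg\|\leq\|g\|\sup_{\mathbb{C}_0}|p|$ for Dirichlet polynomials $p$ and $g$. By continuity, this extends to all $g\in\mathscr{H}^2$ and then to all $p$ that are uniform limits in $\mathbb{C}_0$ of Dirichlet polynomials. These limits form a Banach algebra. For $\varepsilon>0$ it contains $\varphi(\cdot+\varepsilon)$, and therefore also the exponential $u(\cdot+\varepsilon)$. Since $|u|\leq1$, we obtain
\[\|(ug)(\cdot+\varepsilon)\|\leq\|g(\cdot+\varepsilon)\|\leq\|g\|.\]
Translation by $\varepsilon$ multiplies the $n$th coefficient by $n^{-\varepsilon}$, so the claim follows by monotone convergence as $\varepsilon\to0^+$.
\end{proof}

We use the same extremal symbol as \cite{Brevig17}, namely
\[\varphi_\alpha(s):=\frac12+\alpha\,\frac{1-2^{-s}}{1+2^{-s}}.\]
It lies in $\mathscr{G}_0$, because $(1-z)/(1+z)$ is analytic with positive real part for $|z|<1$. The statement of the next lemma is contained in \cite[Sec.~2]{Brevig17}.

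\begin{lem} \label{lem:peel}
Let $\varphi\in\mathscr{G}_0$ satisfy $\varphi(+\infty)=1/2+\alpha$. For every Dirichlet polynomial $f(s)=\sum_n a_n n^{-s}$ we have
\[\|f\circ\varphi\|^2\leq B_\alpha(a,\overline{a}),\]
with equality if $\varphi=\varphi_\alpha$.
\end{lem}

\begin{proof}
Define
\[g_n:=\sum_{k\geq n}\frac{a_k}{\sqrt{k}}\left(\frac{n}{k}\right)^{\varphi-1/2} \qquad\text{and}\qquad u_n:=\left(\frac{n}{n+1}\right)^{\varphi-1/2}.\]
Each $g_n$ is in $\mathscr{H}^2$ by Lemma~\ref{lem:mult}. Moreover $g_1=f\circ\varphi$, $g_n=0$ for large $n$, and
\[g_n=\frac{a_n}{\sqrt{n}}+u_ng_{n+1}.\]
Thus the Dirichlet series $g_n$ and $u_ng_{n+1}$ differ only in their constant terms. Evaluating at $+\infty$, we find that these are $n^\alpha R_n$ and $n^\alpha R_{n+1}$, respectively. Using Lemma~\ref{lem:mult}, we conclude that
\begin{equation} \label{eq:peel}
n^{2\alpha}\left(|R_n|^2-|R_{n+1}|^2\right)=\|g_n\|^2-\|u_ng_{n+1}\|^2\geq\|g_n\|^2-\|g_{n+1}\|^2.
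\end{equation}
By \eqref{eq:tails}, summing over $n$ gives $B_\alpha(a,\overline{a})\geq\|g_1\|^2$.

If $\varphi=\varphi_\alpha$, then $u_n$ and $g_{n+1}$ are bounded analytic functions of $z=2^{-s}$ in the unit disc. By Parseval's identity, the $\mathscr{H}^2$ norm of such a function is its $L^2$ norm on the unit circle. On the circle $(1-z)/(1+z)$ is purely imaginary for $z\neq-1$, so $|u_n|=1$ almost everywhere and \eqref{eq:peel} is an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Adding an imaginary constant $i\tau$ to $\varphi$ composes $\mathscr{C}_\varphi$ with the unitary map $f\mapsto f(\cdot+i\tau)$. We may therefore assume that $w=1/2+\alpha$. Since Dirichlet polynomials are dense in $\mathscr{H}^2$, Lemma~\ref{lem:peel} and \eqref{eq:norm} give
\[\|\mathscr{C}_\varphi\|^2\leq\|B_\alpha\|=\|\mathscr{C}_{\varphi_\alpha}\|^2.\]
It is not necessary to know beforehand that $\mathscr{C}_\varphi$ is bounded. Indeed, we show independently below that $\|B_\alpha\|<\infty$, and the continuous extension from Dirichlet polynomials is still composition with $\varphi$, because point evaluations in $\mathbb{C}_{1/2}$ are continuous.
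\end{proof}

\section{Proof of Theorem~\ref{thm:Balpha}} \label{sec:form}
Both lower bounds come from a single test on reproducing kernels. This is a standard method for composition operators; for its use on $\mathscr{H}^2$, see \cite{MPQ} and \cite[Sec.~5]{BPP}.

\begin{proof}[Proof of Theorem~\ref{thm:Balpha}: the first inequality]
Fix $0\leq r<1$ and put
\[\sigma:=\frac12+\alpha\,\frac{1-r}{1+r}, \qquad f(s):=\sum_{n=1}^N n^{-\sigma}n^{-s}.\]
Regard $f\circ\varphi_\alpha$ as a power series in $z=2^{-s}$. Its value at $z=r$ is $f(\sigma)=\|f\|^2$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:peel} therefore give
\[(1-r^2)\|f\|^4\leq\|f\circ\varphi_\alpha\|^2\leq\|B_\alpha\|\,\|f\|^2.\]
Letting $N\to\infty$, we get
\[\|B_\alpha\|\geq(1-r^2)\,\zeta(2\sigma)\geq\frac{1-r^2}{2\sigma-1}=\frac{(1+r)^2}{2\alpha}.\]
The first of these bounds is $\zeta(1+2\alpha)$ when $r=0$, and the last tends to $2/\alpha$ as $r\to1^-$.
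\end{proof}

For the upper bound, set
\begin{equation} \label{eq:yn}
y_n:=n\left(n+\tfrac12\right)(n+1)^{2\alpha-2}\qquad(n\geq0)
\end{equation}
and
\[h_n(\alpha):=n^{2\alpha+1}\left(\frac{1}{n^{2\alpha}+y_{n-1}}-\frac{1}{n^{2\alpha}+y_n}\right)\qquad(n\geq1).\]

\begin{lem} \label{lem:hn}
For all $\alpha>0$ and $n\geq1$, we have $h_n(\alpha)\geq1/M_\alpha$.
\end{lem}

\begin{proof}
We have $h_n(\alpha)=n/(1+V_n)-n/(1+U_n)$, where
\[U_n:=\left(1+\frac{1}{2n}\right)\left(1+\frac1n\right)^{2\alpha-2},\qquad V_n:=\left(1-\frac{1}{2n}\right)\left(1-\frac1n\right).\]
At $\alpha=3/2$, the numbers $1+U_n$ and $1+V_n$ are $2+\frac{1}{2n^2}\pm\frac{3}{2n}$, so
\begin{equation} \label{eq:value}
h_n(3/2)=\frac{12n^4}{16n^4-n^2+1}\geq\frac34=h_1(3/2).
\end{equation}
Since $V_n$ does not depend on $\alpha$,
\[h_n'(\alpha)=2n\log\left(1+\frac1n\right)\frac{U_n}{(1+U_n)^2}.\]
Recall that $\log2\leq n\log(1+1/n)\leq1$, and that $t/(1+t)^2$ is at most $1/4$ and decreases for $t\geq1$. In particular $h_n'\leq1/2$. For $\alpha\leq3/2$, it follows from \eqref{eq:value} that
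\[h_n(\alpha)\geq\frac34-\frac12\left(\frac32-\alpha\right)=\frac{\alpha}{2}=\frac{1}{M_\alpha}.\]
For $\alpha\geq3/2$ we have $1\leq U_n\leq U_1=\frac38\,4^\alpha$, and hence $h_n'(\alpha)\geq h_1'(\alpha)$. Now \eqref{eq:value} gives
\[h_n(\alpha)\geq h_1(\alpha)=\frac{U_1}{1+U_1}=\frac{1}{M_\alpha}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Balpha}: the second inequality]
Let $a$ be finitely supported. We apply the Cauchy--Schwarz inequality in the form
\[\frac{|X+Y|^2}{p+q}\leq\frac{|X|^2}{p}+\frac{|Y|^2}{q}\qquad(p,q>0)\]
with $X=R_{n+1}$, $Y=a_nn^{-1/2-\alpha}$, $p=1/(n^{2\alpha}+y_n)$ and $q=n^{-2\alpha-1}h_n(\alpha)$. Here $q>0$ by Lemma~\ref{lem:hn}, while $X+Y=R_n$ and $p+q=1/(n^{2\alpha}+y_{n-1})$. Thus
\[(n^{2\alpha}+y_{n-1})|R_n|^2\leq(n^{2\alpha}+y_n)|R_{n+1}|^2+\frac{|a_n|^2}{h_n(\alpha)}.\]
Rearranging and using Lemma~\ref{lem:hn}, we obtain
\[n^{2\alpha}\left(|R_n|^2-|R_{n+1}|^2\right)\leq M_\alpha|a_n|^2+y_n|R_{n+1}|^2-y_{n-1}|R_n|^2.\]
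When we sum over $n$, the last two terms telescope to zero, since $y_0=0$ and $R_n=0$ for large $n$. By \eqref{eq:tails}, what remains is $B_\alpha(a,\overline{a})\leq M_\alpha\|a\|_{\ell^2}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Balpha}: the third inequality]
Only $\alpha\geq3/2$ needs attention. The trapezoidal rule overestimates the integral of a convex function, so
\[\sum_{n=4}^\infty n^{-1-\alpha}\geq\frac{4^{-1-\alpha}}{2}+\int_4^\infty x^{-1-\alpha}\,dx=4^{-\alpha}\left(\frac18+\frac1\alpha\right).\]
Adding the terms $n=2$ and $n=3$, we find that
\[4^\alpha\big(\zeta(1+\alpha)-1\big)\geq\left(2^{\alpha-1}+\frac1\alpha\right)+\frac13\left(\frac43\right)^\alpha+\frac18.\]
The first bracket increases for $\alpha\geq3/2$, as its derivative exceeds $\log2-4/9$. Also $(4/3)^\alpha\geq1+\alpha/3\geq3/2$. The right-hand side is therefore at least
\[\sqrt2+\frac23+\frac12+\frac18>\frac83,\]
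where we used that $\sqrt2>11/8$. Hence $\zeta(1+\alpha)>M_\alpha$.
\end{proof}

For $\alpha\geq3/2$ we have now shown that $\zeta(1+\alpha)>\|B_\alpha\|\geq2/\alpha$. This confirms, without computing $\alpha_0$, that $\alpha_0<3/2$. Our range therefore contains the range $0<\alpha\leq\alpha_0$ of \cite{Brevig17}.

\section{Concluding remarks} \label{sec:remarks}
\subsection{} The sequence \eqref{eq:yn} can be motivated as follows. To obtain the constant $2/\alpha$ we want $h_n(\alpha)\to\alpha/2$ as $n\to\infty$, which suggests taking for $y_n$ a discrete version of $x^{2\alpha}=2\alpha\int_0^x t^{2\alpha-1}\,dt$. At $\alpha=3/2$ the natural candidate is
\[3\sum_{k=1}^n k^2=n\left(n+\tfrac12\right)(n+1).\]
For other $\alpha$ we multiply this by $(n+1)^{2\alpha-3}$. This factor gives the right growth and leaves $V_n=y_{n-1}/n^{2\alpha}$ unchanged, so that only one term has to be differentiated in Lemma~\ref{lem:hn}.

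\subsection{} Two questions are posed in \cite[Sec.~5.2]{Brevig17}. One concerns the rate at which $\|B_\alpha\|$ tends to $1$. The estimates of that paper place it between $4^{-\alpha}$ and $2^{-\alpha}$, and the former is suggested there as the true order. Theorem~\ref{thm:Balpha} confirms this, since it gives
\[\frac12\,4^{-\alpha}\leq\|B_\alpha\|-1\leq\frac83\,4^{-\alpha}\qquad(\alpha\geq3/2).\]
We are not aware of an earlier statement of this upper bound. The other question asks for the largest $\alpha$ with $\|B_\alpha\|=2/\alpha$. On this we do not go beyond the range $\alpha\leq3/2$ of \cite{Brevig23}.

\end{document}
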